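# Ahlfors' angular derivative problem for arbitrary simply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the Riemann map onto an arbitrary simply connected domain has a finite non-zero angular derivative. We show that the logarithmic distortion of the map is a signed area minus a term comparable to the $H^{1/2}$ energy of an explicit boundary angle. This gives an elementary Euclidean criterion unless area and energy both diverge, at comparable rates. For all domains without exception, we prove a necessary and sufficient test of Wiener type. Its $n$-th term depends only on the part of the domain in an annulus of ratio $2n^c$, where $c>1$ is arbitrary. The exponent is sharp: no countable family of series tests on annuli of ratio $O(n)$ characterizes conformality, even among $C^1$ domains.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane, and let $\Omega\subset\mathbb C$ be a simply connected domain with $0\in\partial\Omega$. Put $F=\mathbb C\setminus\Omega$ and $\delta(z)=\operatorname{dist}(z,F)$. We call $\Omega$ *conformal at* $0$ if, for some conformal map $f$ of $\mathbb H$ onto $\Omega$, the quotient $f(z)/z$ has a non-tangential limit in $(0,\infty)$ at $0$. In 1930 Ahlfors [1] asked for a geometric characterization of such domains.

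### Known results

Ostrowski's condition is necessary:

**(O)** For each $\varepsilon>0$, $\Omega$ contains all sufficiently small $z$ with $\varepsilon<\arg z<\pi-\varepsilon$. Moreover, $\delta(x)=o(|x|)$ as $x\to0$ in $\mathbb R$.

Jenkins–Oikawa [11] and Rodin–Warschawski [13] characterized conformality by extremal length, and Betsakos–Karamanlis [2] did so by hyperbolic distance. These criteria require the asymptotics of a conformal invariant between two arbitrarily distant scales.

Euclidean criteria are known under additional hypotheses. Some require the Ahlfors–Warschawski asymptotic formula to hold (see [14]), and some concern combs [10]. The principal result for rough boundaries is Burdzy's theorem [3]; see also [4, 15, 16] and [5, §V.5]. It concerns the least Lipschitz majorant $h$ of the boundary near $0$:

> If $\int_{-1}^1h^+x^{-2}dx<\infty$, then $\Omega$ is conformal at $0$ if and only if $\int_{-1}^1h^-x^{-2}dx<\infty$.

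It does not cover the case where both integrals diverge.

Gumenyuk, Kourou and Roth [6] characterized conformality for hyperbolic petals of semigroups by an integral of hyperbolic distortion. This was extended to all holomorphic self-maps of the disk in [7, 9]; see also [8, §2]. In these results one domain is contained in the other, so no cancellation occurs.

We make no assumption of inclusion or regularity.

### An area–energy law

Assume (O), and dilate $\Omega$ so that $F_0=F\cap\{|z|\le1\}$ lies in $\{\operatorname{Im}z\le|\operatorname{Re}z|\}$. Fix $M\ge10^4$ and put
$$h(x)=\max_{a\in F_0}\big(\operatorname{Im}a-M|x-\operatorname{Re}a|\big),\qquad \alpha(x)=\arctan\frac{h(x)}x .$$
Define the *signed area* and the *energy* by
$$A(r)=-\int_{r<|x|<1}\frac{\alpha(x)}x\,dx,\qquad 
E(r)=\iint_{r<|x|,|t|<1}\Big(\frac{\alpha(x)-\alpha(t)}{x-t}\Big)^2dx\,dt .$$
Thus $E$ is bounded exactly when $\alpha\in H^{1/2}(-1,1)$. Let $g:\Omega\to\mathbb H$ be a conformal map with $g(ir)\to0$ as $r\to0$, and put $s(r)=|g(ir)|$.

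**Theorem 1.** *Assume (O), and define $Q$ by*
$$\pi\log\frac{s(r)}r=A(r)-Q(r).$$
*There is $C=C(M)$ such that, as $r\to0$,*
$$C^{-1}E(r)-O(1)\le Q(r)\le CE(r)+O(1).$$
*If $E$ is bounded, then $Q$ has a finite limit.*

Consider the following elementary condition.

**(∗)** (O) holds, $\alpha\in H^{1/2}(-1,1)$, and $\mathrm{p.v.}\int_{-1}^1\alpha(x)\,dx/x$ converges.

**Corollary.**

1. *Condition (∗) implies conformality.*
2. *If $\Omega$ is conformal at $0$, then either (∗) holds or $A(r)\asymp E(r)\to+\infty$. In particular, (∗) is necessary and sufficient whenever $A(r)\not\to+\infty$.*
3. *Suppose $\Omega_1$ is disjoint from the mirror image of $\Omega_2$ in $\mathbb R$. Then both are conformal at $0$ if and only if both satisfy (∗).*

Part 3 completely solves the two-sided problem, for instance for the two sides of a Jordan curve.

For an example, let $\Omega$ be, near $0$, the region above the curve
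$$y=|x|\tan(t^{-p}\sin t^q),\qquad t=\log(1/|x|),\qquad 0<p\le1\le q<1+p.$$
Both of Burdzy's integrals diverge, while $A$ converges. A unit $t$-interval contributes $\asymp t^{q-1-2p}$ to $E$. Hence $\Omega$ is conformal exactly when $q<2p$.

### A test for all domains

For $0<16a\le b$ put $K=F\cup\{|z|\le a\}\cup\{|z|\ge b\}$, $p=2ia$ and $q=ib/2$. Define
$$\gamma(a,b)=\sup_{\substack{m\ge1\\ c_1,\dots,c_m\in\mathbb C\setminus\{p,q\}}}\ \inf_{z\in K}\ \frac1m\sum_{j=1}^m\log\frac{|z-q|\,|p-c_j|}{|z-c_j|\,|p-q|}.$$
This constant of Chebyshev type is defined by Euclidean distances. It depends only on $\Omega\cap\{a<|z|<b\}$.

**Theorem 2.** *Fix $c>1$. A simply connected domain $\Omega$ is conformal at $0$ if and only if (O) holds and the series*
$$\sum_{n\ge n_0}\log\frac{2\,\gamma(2^{-n-1},\,n^c2^{-n})}{\gamma(2^{-n},\,n^c2^{-n})}\tag{1.1}$$
*converges. Under (O), its terms are defined for all large $n$.*

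This test is geometric in the same sense as Wiener's test for regularity: its terms are capacitary quantities attached to annular pieces of $F$. One would prefer annuli of fixed ratio, and terms more elementary than capacities. The next theorem shows what prevents this.

### Optimality

Call $\sum_nT_n(\Omega)$ a *local series* if, for some constant $L$, the real number $T_n(\Omega)$ depends only on $n$ and on
$$\Omega\cap\{L^{-1}2^{-n}<|z|<Ln2^{-n}\}.$$
The dependence is otherwise arbitrary.

A *hull* is a bounded, relatively closed set $K\subset\mathbb H$ such that $\mathbb H\setminus K$ is a simply connected domain. Its half-plane capacity is defined by the expansion $z+(\operatorname{hcap}K)/z+\cdots$ at $\infty$ of the normalized conformal map $\mathbb H\setminus K\to\mathbb H$.

**Theorem 3.**

(a) *For every countable family of local series there are two domains, each bounded by a $C^1$ graph and satisfying (O), with the following property. Exactly the same series of the family converge for both domains, but only one of the domains is conformal at $0$.*

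(b) *Let $K$ be a hull and $\tau>0$. Starting from $\mathbb H$, remove $(1+k^{-1/2}K)/k!$ for every large even $k$, and add the disk $\{|k!\,z-1|<\tau k^{-1/2}\}$ for every large odd $k$. The resulting domain is conformal at $0$ if and only if $\operatorname{hcap}K=5\tau^2/27$.*

By (a), no logical combination of countably many local convergence conditions characterizes conformality. In particular, Theorem 2 fails for $c=1$ however its terms are redefined. By (b), any criterion valid for all domains determines the exact half-plane capacity of every hull.

The use of Lipschitz majorants comes from [3, 15], and the length–area method goes back to [1]. Condition (∗) resembles the Gutlyanskiĭ–Martio sufficient condition for conformality of a quasiconformal map at a point; see [17].

## 2. Preliminaries

We use Koebe's theorems and two standard consequences of Beurling's projection theorem (see [5, Ch. III]). In both, $C$ is absolute.

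**(B1)** Brownian motion started at $z\in\Omega$ moves distance $t$ before hitting $F$ with probability at most $C(\delta(z)/t)^{1/2}$.

**(B2)** If $\varphi$ maps $\Omega$ conformally onto the unit disk and $\varphi(z_0)=0$, then $\operatorname{diam}\varphi(\ell)\le C(\operatorname{diam}\ell/\delta(z_0))^{1/2}$ for every curve $\ell\subset\Omega$.

Ostrowski's theorem [5, §V.5] states that (O) holds if and only if some conformal map $f:\mathbb H\to\Omega$ satisfies $f(z)\to0$ and $\arg(f(z)/z)\to0$ non-tangentially at $0$. **We assume (O) from now on.**

For this map, $f(tz)/|f(it)|\to z$ locally uniformly as $t\to0$. Hence $g=f^{-1}$ satisfies
$$\frac{g(rz)}{s(r)}\to z\ \text{ locally uniformly in }\mathbb H,\qquad \frac{rs'(r)}{s(r)}\to1.\tag{2.1}$$
Any other $g$ with $g(ir)\to0$ differs from this one by an automorphism of $\mathbb H$ fixing $0$, so it also satisfies (2.1). It follows that
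$$\Omega\text{ is conformal at }0\iff s(r)/r\text{ has a limit in }(0,\infty).\tag{2.2}$$
By (2.1), it suffices to test (2.2) along $r=2^{-n}$.

Call $\Sigma\subset\Omega$ *tame* if for each $\varepsilon>0$ there is $\eta>0$ such that every sufficiently small $z\in\Sigma$ can be joined to the sector $\{\eta<\arg w<\pi-\eta\}$ by a curve in $\Omega$ of diameter at most $\varepsilon|z|$.

**Lemma 4.** *As $z\to0$ in a tame set, $g(z)=(1+o(1))\,z\,s(|z|)/|z|$.*

*Proof.* Let $r=|z|$, and let $z'$ be the other end of the curve. By (2.1), $g(z')/s(r)-z'/r\to0$. By (B2) with $z_0=ir$, the spherical distance between $g(z)/s(r)$ and $g(z')/s(r)$ is $O(\sqrt\varepsilon)$. Let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 1

In this section $C$ depends only on $M$, while $O(1)$ terms may depend on $\Omega$.

### 3.1. The majorant

The function $h$ is $M$-Lipschitz and $h(0)=0$. For small $x$ we have $h(x)\ge-(M+1)\delta(x)=-o(|x|)$. Since $\operatorname{Im}a\le|\operatorname{Re}a|$ on $F_0$, a point $a$ attaining the maximum in $h(x)$ is therefore $O(|x|)$. By (O), $\operatorname{Im}a\le o(|x|)$. Hence
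$$h(x)=o(|x|),\qquad \alpha(x)\to0,\qquad |\alpha'(x)|\le 2M/|x|.$$

Put $\zeta(x)=x+ih(x)$ and $d(x)=\delta(\zeta(x))=o(|x|)$. Let $Z=\{x:\zeta(x)\in F_0\}$. If $a$ attains the maximum in $h(x)$, then $a=\zeta(\operatorname{Re}a)$, and $h$ is linear with slope $\pm M$ between $x$ and $\operatorname{Re}a$. So on each component of $\mathbb R\setminus Z$ the graph is linear or V-shaped, with slopes $\pm M$. In particular, all local maxima of $h$ lie in $Z$.

Fix $r_0$ so small that the $o(1)$ terms in our pointwise estimates are small on $\{|z|\le r_0\}$. Put $r_1=r_0/4$ and
$$G=\{x+iy:y>h(x),\ |x+iy|<r_0\}\subset\Omega,\qquad G_r=G\cap\{|z|>r\}.$$

Suppose $|x|<r_1$, $d(x)>0$, and $x$ is not the vertex of a V. Let $J_x$ be the open horizontal segment of length $d(x)$ issuing from $\zeta(x)$ in the direction in which $h$ increases.

**Lemma 5.** *The segments $J_x$ are pairwise disjoint and lie in $\Omega\setminus G$.*

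*Proof.* Let $J$ be a horizontal segment in $\Omega\cap\{|z|<r_0\}$, at height $y$. We claim that $J\cap G$ is connected.

Otherwise there are points $x_1+iy,\ x_2+iy\in J\cap G$ such that $h$ has a maximum $h(x_*)\ge y$ over $[x_1,x_2]$ at an interior point $x_*$. Then $\zeta(x_*)\in F$. Take $Y$ slightly larger than $h(x_*)$. The rectangle $[x_1,x_2]\times[y,Y]$ contains $\zeta(x_*)$, and its boundary lies in $\Omega$. This contradicts simple connectivity.

Now take $J$ to be the maximal such segment through $\zeta(x)$. Then $\zeta(x)$ is an endpoint of the interval $J\cap G$, and $J_x\subset J$ points away from that interval. Both assertions follow. ∎

The union of $\overline G\cap\Omega$ and all the $J_x$ is tame: move horizontally to the graph if necessary, and then move upward. Multiplying $g$ by a positive constant, we may assume that $|g|<1$ on this union.

### 3.2. An identity

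Let $\theta$ be the branch of $\arg z$ on $G$ with values in $(-\pi/2,3\pi/2)$. Put
$$U=\arg g\in(0,\pi),\qquad v=U-\theta,\qquad W=\min(U,\pi-U).$$
By Lemma 4, $v\to0$ at the origin, and $U$ extends continuously to $\overline G\setminus\{0\}$. At points of $F$, this extension equals $0$ on the right half of the graph and $\pi$ on the left half.

Set $w(x)=\operatorname{sgn}(x)W(\zeta(x))$. Then $w=0$ on $Z$, and $v(\zeta(x))=w(x)-\alpha(x)$.

We have $\frac{d}{dx}\log|\zeta(x)|=(1+o(1))/x$. So each circle $|z|=\rho\le r_0$ meets the graph in exactly two points $\zeta(x_\pm)$, where $x_-<0<x_+$. Also
$$\alpha\,d\log|\zeta|=\alpha\,\frac{dx}x+\alpha\tan\alpha\,d\alpha,$$
and the last term is an exact differential. Therefore
$$\iint_{G_r}|\nabla\theta|^2=\int_r^{r_0}\big(\pi+\alpha(x_-)-\alpha(x_+)\big)\frac{d\rho}\rho=\pi\log\frac1r+A(r)+\text{const}+o(1).$$

Let $V$ be locally Lipschitz in $G_r$, continuous on its closure, and of finite energy. Expand $|\nabla(V-\theta)|^2$ and integrate the cross term along circles. This gives
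$$\iint_{G_r}|\nabla V|^2=\iint_{G_r}|\nabla(V-\theta)|^2+2\int_r^{r_0}\big[V(\zeta(x_-))-V(\zeta(x_+))\big]\frac{d\rho}\rho-\iint_{G_r}|\nabla\theta|^2.\tag{3.1}$$

Put $N_r=\{z\in\Omega\setminus G:s(r)<|g(z)|<1\}$ and
$$D(r)=\iint_{G_r}|\nabla v|^2+\iint_{N_r}|\nabla U|^2,\qquad B(r)=\int_r^{r_0}\big(|w(x_+)|+|w(x_-)|\big)\frac{d\rho}\rho.$$
Both increase as $r$ decreases.

The energy of $U$ on $\{\sigma_1<|g|<\sigma_2\}$ is $\pi\log(\sigma_2/\sigma_1)$. With Lemma 4 this gives $D(r/2)=D(r)+O(1)$. Also, $G_r\cup N_r$ differs from $\{s(r)<|g|<1\}$ only where $|g|=(1+o(1))s(r)$. So the energy of $U$ on $G_r\cup N_r$ is $-\pi\log s(r)+o(1)$. Taking $V=U$ in (3.1), we obtain
$$Q(r)=D(r)-2B(r)+\text{const}+o(1).\tag{3.2}$$

### 3.3. Absorbing the boundary term

Let $x$ be as in the definition of $J_x$. Write $d=d(x)$ and $\lambda=|\nabla U(\zeta(x))|$. The function $\log g$ maps $\Omega$ conformally onto a strip, and $W$ is the distance from the image point to the boundary of that strip. Koebe's theorem gives
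$$\lambda d/4\le|w(x)|\le4\lambda d.\tag{3.3}$$
The distortion theorem in the disk of radius $d$ about $\zeta(x)$ gives
$$\int_{J_x}|\nabla U|^2|dz|\ge\lambda^2d\int_0^1\frac{(1-t)^2}{(1+t)^6}\,dt=\frac{31}{240}\lambda^2d\ge\frac{\lambda^2d}8.$$
It also gives $|\nabla U|\le3\lambda$ on the vertical segment $I_x$ from $\zeta(x)$ to $\zeta(x)+id/4$. On this segment $|\nabla\theta|=(1+o(1))/|x|$. Since $|\nabla v|^2\ge\frac12|\nabla\theta|^2-|\nabla U|^2$,
$$\int_{I_x}|\nabla v|^2|dz|\ge\frac d{9x^2}-\frac94\lambda^2d.$$
Consequently, by (3.3) and the arithmetic–geometric mean inequality,
$$e(x):=\int_{I_x}|\nabla v|^2|dz|+M\int_{J_x}|\nabla U|^2|dz|\ \ge\ \frac d9\Big(\frac1{x^2}+M\lambda^2\Big)\ \ge\ \frac{\sqrt M}{18}\,\frac{|w(x)|}{|x|}.\tag{3.4}$$

Set $e=0$ on $Z$. The map $(x,u)\mapsto\zeta(x)\pm u$, which sweeps out the segments $J_x$, has Jacobian $M$ in absolute value. It is injective by Lemma 5. Hence
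$$\int_{r<|x|<r_1}e(x)\,dx\le D(r/2)=D(r)+O(1).$$
We also have $B(r)\le1.1\int_{r<|x|<r_1}|w(x)|\,|x|^{-1}dx+O(1)$. As $\sqrt M\ge100$, (3.4) gives
$$B(r)\le\tfrac15D(r)+O(1),\qquad\text{and so}\qquad Q(r)\ge\tfrac35D(r)-O(1).\tag{3.5}$$
From (3.3) and (3.4) we also get
$$\int_{r<|x|<r_1,\ d(x)>0}\frac{w(x)^2}{d(x)}\,dx\le CD(r)+O(1).\tag{3.6}$$

### 3.4. The lower bound

Write $[\varphi]^2=\iint_{\mathbb R^2}(\varphi(x)-\varphi(t))^2(x-t)^{-2}dx\,dt$. By Douglas' formula, $[\varphi]^2/2\pi$ is the least Dirichlet energy of an extension of $\varphi$ to $\mathbb H$. The minimum is attained by the Poisson extension.

Let $\chi$ be a radial cutoff that equals $1$ on $\{2a\le|z|\le b\}$, vanishes off $\{a<|z|<2b\}$, and is linear in $|z|$ in between. If $a\asymp r$ and $b\asymp1$, then
$$[\chi\alpha]^2=E(r)+O(1).\tag{3.7}$$
Indeed, $\alpha$ and $\chi\alpha$ are bounded and have derivatives $O(1/|x|)$. So each dyadic range of $|x|$ contributes $O(1)$ to either double integral. The ranges $|x|<a/2$ and $|x|>4b$ contribute $O(1)$ by direct integration.

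The map $T(z)=z+ih(\operatorname{Re}z)$ is bi-Lipschitz from $\mathbb H$ onto $\{y>h(x)\}$. Define
$$\tilde w(x+it)=w(x)\,\big(1-t/d(x)\big)^+,$$
with $\tilde w=0$ where $d(x)=0$. By (3.3), $|w'|\le C|w|/d$ off $Z$, and $|d'|\le C$. Thus $|\nabla\tilde w|\le C|w(x)|/d(x)$ for $0<t<d(x)$, and $\nabla\tilde w=0$ almost everywhere else.

The bounded function $u=\tilde w-v\circ T$ has boundary values $\alpha$. By (3.6), its energy on $\mathbb H\cap\{r<|z|<r_1\}$ is at most $CD(r)+O(1)$. Apply Douglas' formula to $\chi u$, with $a=r$ and $2b=r_1$. Together with (3.7) and (3.5), this gives
$$E(r)\le CD(r)+O(1)\le CQ(r)+O(1).$$

### 3.5. The upper bound

Now take $\chi=1$ on $\{r/4\le|z|\le1\}$. Let $P$ be the Poisson extension of $\chi\alpha$, and put $V=\theta-P\circ T^{-1}$. On the part of the graph bounding $G_{r/2}$, we have $V=0$ on the right and $V=\pi$ on the left. By (3.1) and (3.7),
$$\iint_{G_{r/2}}|\nabla V|^2\le\pi\log\frac1r-A(r)+CE(r)+O(1).$$

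For $r<\rho<r_1$, consider the maximal subarc in $G$ of the curve $\{|g|=s(\rho)\}$ through $i\rho$. By Lemma 4 it lies in $\{\rho/2<|z|<2\rho\}$, so its ends accumulate only on the graph. Along it $U$ is monotone and $U-\theta$ is small. Hence one end accumulates on the right half of the graph and the other on the left half. The integral of $|\nabla V|$ along this arc is therefore at least $\pi$.

In the coordinate $\log g$, these arcs are vertical segments of length at most $\pi$. The Cauchy–Schwarz inequality and conformal invariance of energy give
$$\iint_{G_{r/2}}|\nabla V|^2\ge\pi\log\frac{s(r_1)}{s(r)}.$$
Combining the two estimates,
$$\pi\log\frac{s(r)}r\ge A(r)-CE(r)-O(1).\tag{3.8}$$
This is the upper bound for $Q$.

If $E$ is bounded, then $D$ and $B$ are bounded by (3.8) and (3.5). Being monotone, they converge, and so does $Q$ by (3.2). Theorem 1 is proved. ∎

*Proof of the Corollary.* Parts 1 and 2 follow from Theorem 1 and (2.2). In part 3, sufficiency follows from part 1. For necessity, disjointness gives $h_1+h_2\ge0$ near $0$, so $A_1+A_2$ is bounded above. By part 2, each $A_j$ either converges or tends to $+\infty$. The second alternative is thus excluded, and (∗) holds for both domains. ∎

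**Remark.** Under (O), these estimates recover Burdzy's theorem for our values of $M$. Let $k$ be $L$-Lipschitz with $k(0)=0$, and define $\alpha_k,A_k,E_k$ with $k$ in place of $h$. If $|\alpha_k(t)|\le|\alpha_k(x)|$, the difference quotient of $\alpha_k$ is at most $\min(2L/|x|,\,2|\alpha_k(x)|/|x-t|)$. Hence
$$E_k(r)\le32L\int_{r<|x|<1}|k|\,x^{-2}dx.$$
So (∗) holds if both of Burdzy's integrals converge. If only the integral of $h^+$ converges, take $k=h^+-\varepsilon h^-\ge h$. The proof of (3.8) applies with $k$ in place of $h$, and for small $\varepsilon$ it gives $s(r)/r\to\infty$.

## 4. Proof of Theorem 2

Fix $\kappa\in(1/c,1)$. Constants may now depend on $\kappa$ and $\Omega$.

**Lemma 6.** *There is $r_*>0$ such that the following holds for $\rho,\rho'\le r_*$. Brownian motion started on $|z|=\rho$ reaches $|z|=\rho'$ before $F$ with probability at most $C\min(\rho/\rho',\rho'/\rho)^\kappa$.*

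*Proof.* Fix a large $\Lambda$. With probability at least $1-C_0/\Lambda$, where $C_0$ is absolute, the path hits $\mathbb R$ before leaving $\{2\rho/\Lambda<|z|<\Lambda\rho/2\}$. By (O) and (B1), it then hits $F$ before leaving $\{\rho/\Lambda<|z|<\Lambda\rho\}$ with probability $1-o(1)$ as $\rho\to0$.

So for large $\Lambda$ and small $\rho$, the path leaves the latter annulus before hitting $F$ with probability at most $\Lambda^{-\kappa}$. Iterate using the strong Markov property. ∎

Shrink $r_*$ so that $\Omega$ contains $\{|\arg z-\pi/2|\le\pi/4,\ 0<|z|\le2r_*\}$. For $0<16a\le b\le r_*$, let $D_{ab}$ be the component of $\Omega\cap\{a<|z|<b\}$ containing the segment $(ia,ib)$. It is simply connected, because no Jordan curve in $\Omega$ surrounds a point of $F$, and $0\in F$. Put $p_a=2ia$ and $q_b=ib/2$.

Bernstein's lemma [12, Theorem 5.5.7] states that the Green function with pole at $\infty$ of the unbounded complementary component of a non-polar compact set $K'$ equals
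$$\sup_P\frac1{\deg P}\log\frac{|P|}{\max_{K'}|P|},$$
where $P$ runs over non-constant polynomials. Apply this after the map $z\mapsto(p_a-q_b)/(z-q_b)$. It shows that **$\gamma(a,b)$ is the Green function of $D_{ab}$ at $(p_a,q_b)$.** In particular, $0<\gamma(a,b)<\infty$.

### 4.1. Comparing strip maps

Let $\Phi_{ab}=L_{ab}+iU_{ab}$ map $D_{ab}$ conformally onto $\{0<\operatorname{Im}w<\pi\}$, sending $ia$ to $-\infty$ and $ib$ to $+\infty$. The crosscut $(ia,ib)$ divides $D_{ab}$ into a left part and a right part. Let $\iota_{ab}$ be the indicator that Brownian motion exits $D_{ab}$ from the left part. Then
$$U_{ab}(z)=\pi\,\mathbb E_z\iota_{ab}.$$

We also allow the index pair $(0,\infty)$, with $D_{0\infty}=\Omega$ and $\Phi_{0\infty}=\log g$. Here the crosscut is the maximal segment $(0,iy_*)\subset\Omega$, where $y_*\le\infty$. We normalize $g$ to send its upper end to $\infty$.

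Let $a'\le a$ and $b'\ge b$. The left and right parts of $D_{ab}$ lie in the corresponding parts of $D_{a'b'}$. Thus $\iota_{ab}=\iota_{a'b'}$ whenever the path leaves both domains at the same time. Lemma 6 gives
$$|U_{ab}(z)-U_{a'b'}(z)|\le C(a/|z|)^\kappa+C(|z|/b)^\kappa,\qquad z\in D_{ab}.\tag{4.1}$$
Interior gradient estimates then give
$$\rho\,|(\Phi_{ab}-\Phi_{a'b'})'(i\rho)|\le C(a/\rho)^\kappa+C(\rho/b)^\kappa,\qquad 2a\le\rho\le b/2.\tag{4.2}$$
In both estimates the first term is absent if $a'=a$, and the second is absent if $b'=b$.

By (4.2) with $(a',b')=(0,\infty)$, and by (2.1),
$$\exp\big(L_{ab}(p_a)-L_{ab}(q_b)\big)\asymp\frac{s(2a)}{s(b/2)}\le C(a/b)^\kappa.$$
The values $U_{ab}(p_a)$ and $U_{ab}(q_b)$ stay away from $0$ and $\pi$. Indeed, with probability bounded below, the path exits through the nearby circular arc on either prescribed side of the imaginary axis.

The Green function of $\mathbb H$ is $\frac12\log\big(1+4\operatorname{Im}z\operatorname{Im}w/|z-w|^2\big)$. Hence, for small $a/b$,
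$$\log\frac{\gamma(a,b)}2=L_{ab}(p_a)-L_{ab}(q_b)+\log\sin U_{ab}(p_a)+\log\sin U_{ab}(q_b)+O\big((a/b)^\kappa\big).\tag{4.3}$$

### 4.2. Two lemmas

**Lemma 7.** *As $a\to0$, the ratio $\gamma(a,r_*)/s(a)$ has a limit in $(0,\infty)$.*

*Proof.* Put $b=r_*$ and $\psi_a=\Phi_{ab}-\log g$. By (4.1) and (4.2) with $b'=b$, the quantities $U_{ab}(q_b)$ and $\psi_a'(i\rho)$ converge as $a\to0$, for each fixed $\rho\le b/2$.

Next we show that $U_{ab}(az)$ converges for each $z\in\mathbb H$ with $|z|>1$. Start the path at $az$ and stop it on leaving
$$\{\varepsilon<\arg w<\pi-\varepsilon,\ a<|w|<a/\varepsilon\}.$$
This set lies in $D_{ab}$ when $a$ is small. Exit through the inner arc determines $\iota_{ab}$. Exit through the outer arc has probability $O(\varepsilon)$. After exit through a radial side, (O) and (B1) show that the path leaves $D_{ab}$ on that same side with probability $1-O(\sqrt\varepsilon)$. So for small $a$, $U_{ab}(az)$ is within $O(\sqrt\varepsilon)$ of a number independent of $a$. This proves convergence.

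The convergence is locally uniform, since the functions are bounded and harmonic. With (2.1), it follows that $U_{ab}(p_a)$ and $a\psi_a'(ia\rho)$ converge, for each fixed $\rho\ge2$.

Integrate $\psi_a'$ from $p_a$ to $q_b$, splitting the integral at $i\sqrt{ab}$. By (4.2), dominated convergence applies to the outer part, and also to the inner part after rescaling by $a$. Thus
$$L_{ab}(p_a)-L_{ab}(q_b)-\log s(2a)$$
converges. Now use (4.3) and $s(2a)/s(a)\to2$. ∎

**Lemma 8.** *If $0<a'\le a<b\le b'\le r_*$ and $a/b$ is small, then*
$$\left|\log\frac{\gamma(a,b)\,\gamma(a',b')}{\gamma(a,b')\,\gamma(a',b)}\right|\le C\Big(\frac ab\Big)^\kappa\log\frac ba.$$

*Proof.* Put $\eta=(a/b)^\kappa$ and
$$\Psi=\Phi_{ab}-\Phi_{ab'}-\Phi_{a'b}+\Phi_{a'b'}.$$
The variable $\iota_{ab}-\iota_{ab'}-\iota_{a'b}+\iota_{a'b'}$ vanishes unless the path visits *both* circles $|z|=a$ and $|z|=b$ before hitting $F$. By Lemma 6 and the strong Markov property, $|\operatorname{Im}\Psi|\le C\eta$ throughout $D_{ab}$. Hence $\rho|\Psi'(i\rho)|\le C\eta$ for $2a\le\rho\le b/2$, and
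$$|\Psi(p_a)-\Psi(q_b)|\le C\eta\log(b/a).\tag{4.4}$$

Insert (4.3) for each of the four values of $\gamma$. Group the eight sine terms into four pairs according to the point of evaluation. By (4.1), each pair contributes $O(\eta)$. The remaining terms are
$$(L_{ab}-L_{ab'})(p_a)-(L_{a'b}-L_{a'b'})(p_{a'})-(L_{ab}-L_{a'b})(q_b)+(L_{ab'}-L_{a'b'})(q_{b'}).$$
By (4.2), replacing $p_{a'}$ by $p_a$ and $q_{b'}$ by $q_b$ changes this expression by at most
$$C\int_0^{2a}\Big(\frac\rho b\Big)^\kappa\frac{d\rho}\rho+C\int_{b/2}^\infty\Big(\frac a\rho\Big)^\kappa\frac{d\rho}\rho=O(\eta).$$
The expression then becomes $\operatorname{Re}(\Psi(p_a)-\Psi(q_b))$, and (4.4) applies. ∎

### 4.3. Conclusion

By Lemma 8, the $n$-th term of (1.1) equals
$$\log\frac{2\gamma(2^{-n-1},r_*)}{\gamma(2^{-n},r_*)}+O(n^{-c\kappa}\log n).$$
The errors are summable because $c\kappa>1$, and the main terms telescope. So (1.1) converges exactly when $2^n\gamma(2^{-n},r_*)$ has a limit in $(0,\infty)$. By Lemma 7 and (2.2), this is equivalent to conformality. Since (O) is necessary for conformality, Theorem 2 follows. ∎

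## 5. Proof of Theorem 3

### 5.1. Interaction of bumps

A *bump* is a simply connected domain $B$ that agrees with $\mathbb H$ outside the closed disk of radius $1/4$ about $1$, or about $-1$. Let $\varphi:B\to\mathbb H$ be the conformal map with
$$\varphi(z)=z+\lambda+O(1/z)\quad(z\to\infty),\qquad \varphi(z)=e^\beta(z+\mu z^2+\cdots)\quad(z\to0).$$
By reflection, $\varphi$ is univalent outside the disk, and $\beta,\lambda,\mu$ are real. These normalized univalent functions lie in a compact family. Hence $\beta,\lambda,\mu$ are bounded and $|\varphi(z)|\asymp|z|$ on $B$, uniformly over all bumps.

Reflecting $B$ in the imaginary axis preserves $\beta$ and changes the signs of $\lambda$ and $\mu$.

Take bumps $B_k$ and scales $R_k$ such that $q_k=R_k/R_{k-1}$ satisfies $q_k<1/8$ and $q_k=O(1/k)$. Let $\Omega$ agree with $R_kB_k$ in $\{R_k/2\le|z|\le2R_k\}$, and with $\mathbb H$ elsewhere.

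**Lemma 9.** *Suppose that this simply connected domain satisfies (O). Then it is conformal at $0$ if and only if*
$$\sum_k\big(\beta_k-2q_k\lambda_k\mu_{k-1}\big)$$
*converges.*

*Proof.* For large $k$, the map $g$ extends by reflection to the gap $\{2R_{k+1}\le|z|\le R_k/2\}$. Let $c_k$ and $c_k'$ be its Laurent coefficients of $z$ and $z^2$ there.

The upper halves of the gaps form a tame set. By Lemma 4 and Cauchy's formula, $c_k=(1+o(1))s(r)/r$, uniformly over the radii $r$ of the $k$-th gap. By (2.1) and (2.2), $\Omega$ is conformal exactly when $\log c_k$ converges.

Write $g(R_kz)/s(R_k)=H_k(\varphi_k(z))$. By reflection, $H_k(w)=\sum_jd_jw^j$ is holomorphic on $\{C/k\le|w|\le k/C\}$ for a fixed large $C$. By Lemma 4 and (2.1), it is $O(k^{5/4})$ on the outer circle and $O(k^{-3/4})$ on the inner circle. Cauchy's estimates give $d_2=O(k^{-3/4})$ and, on each fixed compact annulus,
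$$H_k(w)=d_0+d_1w+d_2w^2+O(k^{-7/4}).$$

Substitute $w=\varphi_k(z)$ and compare Laurent coefficients. On $|z|=2$ we get
$$\frac{R_kc_{k-1}}{s(R_k)}=d_1+2\lambda_kd_2+O(k^{-7/4}),\qquad \frac{R_k^2c'_{k-1}}{s(R_k)}=d_2+O(k^{-7/4}).\tag{5.1}$$
In particular, $d_1\to1$. On $|z|=1/2$ we get
$$\frac{R_kc_k}{s(R_k)}=d_1e^{\beta_k}+O(k^{-7/4}),\qquad \frac{R_kc_k'}{c_k}=\mu_k+O(k^{-3/4}).\tag{5.2}$$
Combining (5.1) with (5.2) at index $k-1$ gives $d_2/d_1=q_k\mu_{k-1}+O(k^{-3/2})$. Therefore
$$\log\frac{c_k}{c_{k-1}}=\beta_k-2q_k\lambda_k\mu_{k-1}+O(k^{-3/2}).$$
Summing proves the lemma. ∎

### 5.2. Proof of (a)

**The bumps.** Fix a smooth function $\psi\not\equiv0$ supported in $(7/8,9/8)$, with $0\le\psi\le1/8$. For $0<|t|\le1$ put $B(t)=\{y>t\psi(x)\}$.

If $t<0$, then $\varphi$ maps $\mathbb H$ into itself. The Herglotz representation gives
$$\varphi(z)=z+\int\Big(\frac1{x-z}-\frac1x\Big)d\nu(x),$$
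where $\nu$ is a non-zero positive measure with compact support in $(0,\infty)$. Hence $\beta>0$ and $\lambda\mu\ne0$. If $t>0$, the same representation holds for $\varphi^{-1}$, so $\beta<0$ and $\lambda\mu\ne0$. By kernel convergence, $\beta\to0$ as $t\to0$.

Put $R_{100}=1$ and
$$q_k=\frac1{k\log k\,\log\log k}\qquad(k>100).$$
Since $\sum_{k\text{ even}}q_k=\infty$, we can choose $t_k\to0$ such that the bumps $B(t_k)$ satisfy
$$\sum_k\beta_k\ \text{ converges},\qquad \sum_{k\text{ even}}|J_k|=\infty,\qquad\text{where }J_k=-2q_k\lambda_k\mu_{k-1}.$$
To do so, let $|t_k|=1/j$ on the $j$-th of a sequence of consecutive blocks. Make each block long enough to contribute at least $1$ to the second sum, whatever the signs of the $t_k$. Then choose these signs successively, so that each $\beta_k$ has the sign opposite to that of the preceding partial sum. The partial sums either tend to $0$ or are eventually monotone and bounded. Note also that $\sum J_k^2<\infty$.

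For a sequence $\sigma=(\sigma_k)$ of signs, let $\Omega_\sigma$ be the region above the graph of
$$x\longmapsto\sum_kt_kR_k\,\psi(\sigma_kx/R_k).$$
This function is $C^1$, and $\Omega_\sigma$ satisfies (O). By Lemma 9,
$$\Omega_\sigma\text{ is conformal at }0\iff\sum_kJ_k\sigma_{k-1}\sigma_k\text{ converges}.\tag{5.3}$$

**Two probability measures.** Under $\mathbb P$, let the signs be independent and fair. The products $\sigma_{k-1}\sigma_k$ are then independent and fair as well. So the series in (5.3) converges almost surely.

Under $\mathbb P'$, let the pairs $(\sigma_{k-1},\sigma_k)$ with $k$ even be independent. Let the law of each pair be invariant under changing both signs, with
$$\mathbb E'\sigma_{k-1}\sigma_k=\tfrac12\operatorname{sgn}J_k.$$
The even terms in (5.3) are independent, with means $|J_k|/2$ and summable variances. Their sum is $+\infty$ almost surely. The odd terms are martingale differences with summable variances, so their sum converges almost surely.

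Thus $\Omega_\sigma$ is conformal $\mathbb P$-almost surely, and non-conformal $\mathbb P'$-almost surely.

**Local series do not distinguish the two measures.** Fix a local series. If its $n$-th annulus meets $\{R_k/2\le|z|\le2R_k\}$, then
$$n=O(\log(1/R_k))=O(k\log k)=o(1/q_{k+1}).$$
That annulus has ratio $L^2n$. So for large $n$ it meets at most one of the annuli containing the bumps. Therefore
$$T_n(\Omega_\sigma)=u_n+v_n\sigma_{k(n)},$$
where $u_n,v_n$ are constants, and $k(n)$ is non-decreasing and tends to $\infty$. Put $V_k=\sum_{k(n)=k}v_n$.

Under either measure, convergence of $\sum T_n$ has probability $0$ or $1$, by Kolmogorov's zero–one law. We claim that the probability is $1$ exactly when the following three conditions hold:

1. $\sum u_n$ converges;
2. $\max_m\big|\sum_{n\le m,\ k(n)=k}v_n\big|\to0$ as $k\to\infty$;
3. $\sum V_k^2<\infty$.

Suppose the series converges almost surely. Both measures are invariant under $\sigma\mapsto-\sigma$. This gives condition 1 and the almost sure convergence of $\sum v_n\sigma_{k(n)}$. Cauchy's criterion then gives condition 2.

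Given conditions 1 and 2, convergence of $\sum T_n$ is equivalent to convergence of
$$\sum_{k\text{ even}}\big(V_{k-1}\sigma_{k-1}+V_k\sigma_k\big).$$
Under either measure, these summands are independent, centered and uniformly bounded. Their variances lie between $\frac12$ and $\frac32$ times $V_{k-1}^2+V_k^2$. By Kolmogorov's three-series theorem, almost sure convergence is equivalent to condition 3. This proves the claim.

Conditions 1–3 do not involve the measure. So each local series has the same almost sure behavior under $\mathbb P$ and $\mathbb P'$. Given countably many local series, choose $\sigma$ typical for $\mathbb P$ and $\sigma'$ typical for $\mathbb P'$. The domains $\Omega_\sigma$ and $\Omega_{\sigma'}$ prove (a). ∎

### 5.3. Proof of (b)

The domain satisfies (O), and Lemma 9 applies with $R_k=1/k!$.

The union of $\mathbb H$ and the unit disk is mapped conformally onto $\mathbb H$ by
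$$\frac23\cdot\frac{1+\xi^{2/3}}{1-\xi^{2/3}}=z-\frac5{27z}+O(z^{-2}),\qquad \xi=\frac{z-1}{z+1},\quad 0<\arg\xi<\frac{3\pi}2.$$
Put $m_k=\operatorname{hcap}K$ for even $k$, and $m_k=-5\tau^2/27$ for odd $k$. By scaling,
$$\varphi_k(z)=z+\frac{m_k}k\Big(\frac1{z-1}+1\Big)+O(k^{-3/2}),\qquad |z-1|\ge\tfrac12.$$
Hence $\beta_k=-m_k/k+O(k^{-3/2})$ and $\lambda_k,\mu_k=O(1/k)$. By Lemma 9, the domain is conformal exactly when $\sum m_k/k$ converges. This happens if and only if $\operatorname{hcap}K=5\tau^2/27$. ∎
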